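\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\spend}{\mathrm{Spend}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inst}{\mathcal{I}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Randomized Online Joint Replenishment for Requests with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharing a fixed cost among many requests is a basic concern in inventory management and in message aggregation. In the Joint Replenishment Problem with Deadlines (JRP-D), requests for items arrive over time, and each must be served within its time window. An order pays a joint cost, plus an individual cost for each item it contains. The objective is to minimize the total cost of the orders.

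The optimal deterministic competitive ratio of JRP-D has been known to be $2$ since 2014. This paper determines the optimal randomized ratio: it is exactly $1+\frac{1}{\sqrt2}\approx 1.707$. More generally, an online algorithm can guarantee a factor $\alpha$ on the joint costs of an offline schedule together with a factor $\beta$ on its item costs if and only if $\alpha,\beta>1$ and $(\alpha-1)(\beta-1)\geq\frac12$. The algorithm adapts the randomly stretched, disjoint batches recently introduced for online span minimization. We also prove a randomized lower bound of $2$ when deadlines are replaced by general waiting costs.
\end{abstract}

\section{Introduction}

A supplier who sends out a truck pays for the truck once, and then pays separately for each kind of item loaded on it. This cost structure defines the Joint Replenishment Problem (JRP). There is a set of items, and item $i$ has a cost $w_i\geq 0$. An order for a set $S$ of items costs $1+\sum_{i\in S}w_i$, where the joint cost is normalized to $1$. It serves all outstanding requests for the items of $S$. In general each request accumulates a waiting cost until it is served. In the version with deadlines, JRP-D, waiting is free, but each request must be served by its deadline. These problems are also the depth-two cases of multi-level aggregation \cite{mlap}.

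Offline, JRP-D is APX-hard and admits a $1.574$-approximation \cite{jrpd}, and JRP admits a $1.791$-approximation \cite{bbc}. Online, Buchbinder et al.\ \cite{bklms} gave a deterministic $3$-competitive algorithm for JRP. Bienkowski et al.\ \cite{bbc} proved a deterministic lower bound of $2.754$ for JRP, and showed that the optimal deterministic ratio for JRP-D is $2$. Later research has turned to richer models, including deeper trees \cite{mlap,at,mcmahan}, holding costs \cite{al}, predicted deadlines \cite{dfu} and time-dependent joint costs \cite{nt}.

The value of randomization is understood for two neighbors of the problem. For TCP acknowledgment, which is JRP with a single item, it lowers the optimal ratio from $2$ to $\frac{e}{e-1}$ \cite{kkr,seiden}. For aggregation with deadlines on a line, Lu \cite{lu} recently showed that it lowers the optimal ratio from $4$ to $e$. For JRP-D itself, we know of no earlier randomized algorithm with ratio below $2$, and of no nontrivial randomized lower bound. We settle this case.

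Our starting point is the work of Liu, Khuller and Tang \cite{lkt} on span minimization for uniform jobs, where the deterministic ratio is also $2$. When a deadline forces their machine to start, they stretch the batch by a random amount. They keep the batches disjoint, so that the batches tile the time axis. The loss against each block of an optimal schedule is then a rounding error, and the randomness averages it out.

We apply this idea to a different axis: the list of pending items, sorted by deadline and measured in item cost. Two things change. First, a random batch {\em size} is of no help here, so we fix the size and shift the {\em position} of the tiling. Second, the list depends on earlier random choices, because an item that was ordered early can be requested again. The shift must therefore be redrawn from time to time, and each redraw costs half an order on average. The main new ingredient is a rule that decides when to redraw.

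Several other tools come from earlier work. Filling an order by earliest deadline up to a budget is the approach of \cite{bbc}. Paying for expensive items in installments, and charging the items that are late with respect to the offline schedule, follow \cite{mlap,at,mcmahan}. Randomly shifted grids are standard in offline rounding for JRP \cite{lrss}. Our lower bounds use independent rounds of random length, as in \cite{lkt}. The rounds run on shrinking time scales, as in \cite{bklms,bbc}, and our treatment of them is close to that of \cite{lu}.

\begin{definition}
An instance of JRP-D is a finite set of requests. Request $q$ has an item, a release time $r_q$ and a deadline $d_q\geq r_q$. A schedule is a finite set of orders. It is feasible if, for each $q$, some order placed during $[r_q,d_q]$ contains the item of $q$. An online algorithm knows the item costs. When it acts at time $t$, it knows exactly the requests with $r_q\leq t$, including their deadlines.
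\end{definition}

The adversary is oblivious, meaning that the instance is fixed before the random choices are made. It is useful to measure the two kinds of cost separately.

\begin{definition}[Competitiveness]\label{def:comp}
Let $A(\inst)$ be the cost of a randomized online algorithm $A$ on instance $\inst$, and let $\alpha,\beta\geq0$. We call $A$ $(\alpha,\beta)$-competitive if there is a constant $C$, depending only on the set of items and their costs, such that
\[
\E[A(\inst)]\leq \alpha K+\beta W+C
\]
whenever $\inst$ has a feasible schedule with $K$ orders and total item cost $W$. We call $A$ $\mathbf{c}$-competitive if $\E[A(\inst)]\leq \mathbf{c}\cdot\opt(\inst)+C$ for all $\inst$. For JRP-D this is the case $\alpha=\beta=\mathbf{c}$.
\end{definition}

All our upper bounds hold with $C=0$, and all our lower bounds hold for every $C$. Table \ref{tab:results} places the results next to the earlier bounds.

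\begin{table}[h]
\centering
\small
\begin{tabular}{|c|c|c|}
\hline
 & deadlines (JRP-D) & waiting costs (JRP)\\
\hline
deterministic online & $2$-competitive \cite{bbc} & $3$-competitive \cite{bklms}\\
 & lower bound of $2$ \cite{bbc} & lower bound of $2.754$ \cite{bbc}\\
\hline
randomized online & $1.707$-competitive (Section \ref{sec:ub}) & lower bound of $1.582$ \cite{seiden}\\
 & lower bound of $1.707$ (Section \ref{sec:lb}) & lower bound of $2$ (Section \ref{sec:wait})\\
\hline
\end{tabular}
\caption{competitive ratios for joint replenishment}
\label{tab:results}
\end{table}

\begin{itemize}
\item We give a randomized algorithm for JRP-D that is $\left(1+\frac a2,1+\frac1a\right)$-competitive for any chosen $a>0$. With $a=\sqrt2$ its ratio is $1+\frac1{\sqrt2}$ (Theorem \ref{thm:ub}).
\item We prove that every $(\alpha,\beta)$-competitive algorithm has $\alpha,\beta>1$ and $(\alpha-1)(\beta-1)\geq\frac12$. So the algorithm is optimal for every $a$, and the randomized ratio of JRP-D is exactly $1+\frac1{\sqrt2}$ (Theorem \ref{thm:lb}).
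\item We prove that no randomized algorithm has ratio below $2$ for JRP with waiting costs (Theorem \ref{thm:wait}). We do not determine the optimal ratio in that model.
\end{itemize}

{\bf Outline of Paper:}
Section \ref{sec:ub} presents the algorithm, analyzes it for a general shift, and then tunes the shift. Section \ref{sec:lb} builds the adversary, first with a simple distribution and then with the best one. Section \ref{sec:wait} carries the adversary over to waiting costs. Proofs omitted from Sections \ref{sec:lb} and \ref{sec:wait} are in the appendices.

\section{Randomized online algorithm for requests with deadlines}\label{sec:ub}

Section \ref{sec:prep} sets up the accounting for any algorithm that spends budgets on the most urgent items. Section \ref{sec:sb} gives our rule for choosing the budgets. Section \ref{sec:coin} shows that coin tosses are enough to get below $2$, and Section \ref{sec:unif} obtains the optimal ratio.

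\subsection{Preparations}\label{sec:prep}

An item is {\em pending} if it has a released request that is not yet served. Its {\em due date} is the earliest deadline among those requests. Each item $i$ has a {\em price} $\pi_i$, the part of its cost that is still to be paid; initially $\pi_i=w_i$. For a time $v\leq\infty$, let $P(v)$ be the total current price of the pending items whose due date is strictly before $v$.

\begin{definition}\label{def:step}
A {\em step} with budget $B$, written $\spend(B)$, scans the pending items in order of due date, breaking ties by index. When it reaches item $i$:
\begin{itemize}
\item if $\pi_i$ is at most the remaining budget, it pays $\pi_i$, orders $i$ now, restores $\pi_i$ to $w_i$ and continues;
\item otherwise, it pays the whole remaining budget toward $i$, lowers $\pi_i$ by that amount and stops.
\end{itemize}
Any budget left at the end of the list is discarded. Items ordered at the same time form one order.
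\end{definition}

Our algorithm takes a step whenever some pending item has the current time as its due date, and it repeats until there is no such item. It takes no other steps. Before each ordering of item $i$, exactly $w_i$ has been paid toward it since it was last ordered. So if step $s$ has budget $B_s$, the total cost is at most $\sum_s(1+B_s)$.

Fix an instance and a feasible offline schedule. Let its orders be at times $o_1<\cdots<o_K$, let its total item cost be $W$, and put $o_{K+1}=\infty$. We call $[o_k,o_{k+1})$ the $k$-th {\em block}. No deadline is before $o_1$, so every step lies in a block. For a step $s$ in block $k$, define its {\em useful amount}
\[
U_s=\min\{B_s,P(o_{k+1})\},
\]
where $P$ is evaluated just before the step. This is what the step pays toward items that are due before $o_{k+1}$.

\begin{lemma}\label{lem:useful}
In every execution, $\sum_sU_s\leq W$.
\end{lemma}
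\begin{proof}
Consider a payment at time $t\in[o_k,o_{k+1})$ toward an item $i$ that has an unserved request $q$ with $d_q<o_{k+1}$. The offline schedule has an order containing $i$ at some time $o_j\in[r_q,d_q]$. Then $j\leq k$, and hence $o_j\leq t$. Charge the payment to the pair $(i,j)$.

Every payment charged to $(i,j)$ is made at or after $o_j$, while some request for $i$ released by $o_j$ is unserved. Once the algorithm orders $i$ at or after $o_j$, no such request remains. So $\pi_i$ is not restored between the first and the last payment charged to $(i,j)$, and these payments total at most $w_i$. Summing over the pairs $(i,j)$ of the offline schedule gives the claim.
\end{proof}

Let $\sigma_k$ be the latest release time of a request with deadline before $o_{k+1}$. If there is no such request, block $k$ contains no step and we ignore it. The offline schedule serves all such requests by time $o_k$, so $\sigma_k\leq o_k$. The time $\sigma_k$ does not depend on the random choices.

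\begin{lemma}\label{lem:step}
Consider a step with budget $B$ at a time in $[\sigma_k,o_{k+1})$, and let $p$ be the value of $P(o_{k+1})$ just before it.
\begin{itemize}
\item[(i)] If $B\geq p$, then it is the last step before time $o_{k+1}$.
\item[(ii)] If $B<p$, then the next step is also before time $o_{k+1}$, and $P(o_{k+1})=p-B$ just before that step.
\end{itemize}
\end{lemma}
\begin{proof}
The items due before $o_{k+1}$ come first in the scan. No later release adds an item to this set, by the definition of $\sigma_k$. If $B\geq p$, all these items are ordered, and nothing can cause another step before $o_{k+1}$. If $B<p$, their total price drops by exactly $B$. Some of them remain pending, and the earliest one causes the next step.
\end{proof}

\begin{remark}\label{rem:naive}
The direct analogue of \cite{lkt} would draw one random budget $\gamma$ and use it in every step. A block with almost no useful work can then cost $1+\gamma$, and a block with much useful work costs about $1+1/\gamma$ per unit of it. Since $\E[1/\gamma]\geq1/\E[\gamma]$, one of the two expectations is at least $2$. This suggests making only the first step of a block short and random. The difficulty is that the algorithm does not know where the blocks begin.
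\end{remark}

\subsection[Shifted Batches]{Shifted Batches $\SB^\Gamma$}\label{sec:sb}

Fix a batch size $a>0$. For $z\geq0$ and $\gamma\in(0,a]$, let
\[
\rho(z,\gamma)=\min\{\gamma+ja-z:\ j=0,1,2,\ldots,\ \gamma+ja\geq z\}.
\]
This is the error made by rounding $z$ up to the grid $\gamma,\gamma+a,\gamma+2a,\ldots$

\begin{definition}
A {\em shift} is a random variable $\Gamma$ with values in $(0,a]$ and mean $\mu$ such that $\E[\rho(z,\Gamma)]\leq\mu$ for every $z\geq0$.
\end{definition}

Algorithm \ref{alg:sb} has two kinds of steps. An {\em ordinary} step has budget $a$, so consecutive ordinary steps tile the list. A {\em reset} draws a new shift.

The algorithm remembers the time $\tau$ of its last reset. It also computes the earliest deadline $b$ of a request released since then. If $b$ is finite, every feasible schedule has an order during $(\tau,b]$, and this is the evidence that a new block begins. The algorithm resets once the work that is due before $b$ is small enough. It then finishes that work, and begins the new tiling in the same step.

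\begin{algorithm}[h]
\caption{Shifted Batches: $\SB^\Gamma$}
\label{alg:sb}
\algrenewcommand\algorithmicprocedure{\textbf{Upon}}
\begin{algorithmic}[1]
\State $\tau\gets-\infty$, and $\pi_i\gets w_i$ for each item $i$;
\Procedure{time $t$, after the releases at $t$}{}
 \While{some pending item has due date $t$}
  \State $b\gets\min\{d_q:\tau<r_q\leq t\}$; \Comment{served requests count too; $\min\emptyset=\infty$}
  \If{$P(b)>a-\mu$}
   \State $\spend(a)$; \Comment{ordinary step}
  \Else
   \State $\tau\gets t$, and draw an independent sample $\gamma$ of $\Gamma$;
   \State $\spend(P(b)+\gamma)$; \Comment{reset}
  \EndIf
 \EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

The loop terminates. An ordinary step either lowers $P(\infty)$ by $a$ or orders every pending item. A second reset at the same time $t$ has $b=\infty$, so it orders every pending item. Thus every deadline is met, and the number of steps is bounded in terms of the instance and $a$.

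Let $c=1+\frac1a$. Define the {\em excess} of step $s$ as
\begin{equation}\label{eq:excess}
X_s=1+B_s-c\,U_s=\left(1-\frac{B_s}{a}\right)+c\,(B_s-U_s).
\end{equation}
Let $X(k)$ be the total excess of the steps in block $k$. By Lemma \ref{lem:useful}, the cost of $\SB^\Gamma$ is at most
\begin{equation}\label{eq:total}
c\,W+\sum_{k=1}^KX(k).
\end{equation}

\begin{lemma}\label{lem:block}
For each block $k$, we have $\E[X(k)]\leq1+\mu$.
\end{lemma}
\begin{proof}
Write $o=o_{k+1}$ and $\sigma=\sigma_k$. Call the first reset during $[\sigma,o)$, if there is one, the {\em anchor}. The anchor may lie in an earlier block. We begin with three observations.
\begin{itemize}
\item[(a)] An ordinary step of block $k$ that is not the last step before $o$ has excess $0$. Indeed, Lemma \ref{lem:step} gives $U_s=B_s=a$.
\item[(b)] At a step during $[\sigma,o)$ that does not come after the anchor, $b<o$. Indeed, $\tau<\sigma\leq t$ when $b$ is computed, and a request with deadline before $o$ is released at $\sigma$.
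\item[(c)] At a step after the anchor, $b\geq o$, because $\tau\geq\sigma$. So a reset that comes after the anchor and before $o$ has $P(o)\leq P(b)\leq a-\mu$. Its budget exceeds $P(o)$, and by Lemma \ref{lem:step} it is the last step before $o$.
\end{itemize}

Case 1: there is no anchor. Then all steps of block $k$ are ordinary, and by (a) only the last one can have nonzero excess. At that step, (b) gives $P(o)\geq P(b)>a-\mu$. Hence $B_s-U_s\leq\mu$, and since $\mu\leq a$,
\begin{equation}\label{eq:case1}
X(k)\leq c\mu\leq1+\mu.
\end{equation}

Case 2: there is an anchor. Just before it, let $y=P(b)$ and $z=P(o)-y$. By (b), $z\geq0$. Let $\gamma$ be the sample it draws, so its budget is $y+\gamma$. Let $j\geq0$ be the number of steps that come after the anchor and before $o$. By (c), all of these are ordinary, except possibly the last. By (a), the only steps that can contribute to $X(k)$ are the anchor and the last step before $o$.

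Suppose $j=0$. Lemma \ref{lem:step} gives $\gamma\geq z$. If the anchor lies in block $k$, then by \eqref{eq:excess} its excess is
\[
1-\frac{y+\gamma}{a}+c(\gamma-z)\leq\left(1-\frac\gamma a\right)+c\rho(z,\gamma).
\]

Suppose $j\geq1$. If the anchor lies in block $k$, its whole budget is useful, so its excess is at most $1-\gamma/a$. By Lemma \ref{lem:step}, just before the last step $P(o)$ has the value
\[
p=z-\gamma-(j-1)a>0.
\]
We also have $p\leq a$. This follows from Lemma \ref{lem:step} if the last step is ordinary, and from (c) if it is a reset. Therefore $a-p=\rho(z,\gamma)$. If the last step lies in block $k$ and has budget $B$, then its useful amount is $p$. Using $1+a=ca$, its excess is
\[
1+B-cp=c\rho(z,\gamma)+(B-a).
\]
For an ordinary step, $B-a=0$. For a reset that draws $\gamma'$, we have $B-a\leq\gamma'-\mu$.

Put $D=\gamma'-\mu$ if block $k$ contains a reset after the anchor and that reset draws $\gamma'$, and put $D=0$ otherwise. The terms $1-\gamma/a$ and $c\rho(z,\gamma)$ are nonnegative, so we may include them even if the steps they stand for are outside block $k$. Thus, throughout Case 2,
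\begin{equation}\label{eq:case2}
X(k)\leq\left(1-\frac\gamma a\right)+c\rho(z,\gamma)+D.
\end{equation}

It remains to take expectations. Let $\Gamma_1,\Gamma_2,\ldots$ be independent copies of $\Gamma$, where the $\nu$-th reset uses $\Gamma_\nu$. The instance, $\sigma$, $o_k$ and $o$ are fixed. So $\Gamma_1,\ldots,\Gamma_{\nu-1}$ determine whether the $\nu$-th reset takes place, its time, and the state just before it. In particular, they determine whether it is the anchor, and in that case the value of $z$. They also determine whether it comes after the anchor and lies in block $k$.

Summing over $\nu$, we get $\E[D]=0$. Likewise, conditioned on the $\nu$-th reset being the anchor, the first two terms of \eqref{eq:case2} have expectation at most
\[
1-\frac\mu a+c\mu=1+\mu.
\]
Together with \eqref{eq:case1}, this proves the lemma.
\end{proof}

Combining Lemma \ref{lem:block} with \eqref{eq:total} gives the guarantee for any shift.

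\begin{theorem}\label{thm:general}
For every $a>0$ and every shift $\Gamma$ with mean $\mu$, the algorithm $\SB^\Gamma$ is $\left(1+\mu,1+\frac1a\right)$-competitive with $C=0$.
\end{theorem}

\begin{remark}
The constant $\Gamma=a$ is a shift. With $a=1$ it recovers the deterministic ratio $2$ of \cite{bbc}.
\end{remark}

\subsection{Choosing the shift: tossing a coin}\label{sec:coin}

Let each reset toss a fair coin to choose between $\Gamma=a/2$ and $\Gamma=a$, so that $\mu=3a/4$. Given $z\geq0$, let $z'$ be the smallest positive multiple of $a/2$ that is at least $z$. The two values of $\rho(z,\Gamma)$ are $z'-z$ and $z'-z+a/2$. Since $z'-z\leq a/2$, their average is at most $\mu$, and $\Gamma$ is a shift. With $a=2/\sqrt3$, Theorem \ref{thm:general} gives the ratio $1+\frac{\sqrt3}{2}\approx1.866$.

\subsection{Choosing the shift: the uniform distribution}\label{sec:unif}

\begin{theorem}\label{thm:ub}
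If $\Gamma$ is uniform on $(0,a]$, then $\SB^\Gamma$ is $\left(1+\frac a2,1+\frac1a\right)$-competitive. For $a=\sqrt2$, it satisfies $\E[\SB^\Gamma(\inst)]\leq\left(1+\frac1{\sqrt2}\right)\opt(\inst)$ on every instance $\inst$.
\end{theorem}
\begin{proof}
We have $\rho(0,\Gamma)=\Gamma$, and $\rho(z,\Gamma)=(\Gamma-z)\bmod a$ for $z>0$. In both cases $\rho(z,\Gamma)$ is uniform on an interval with endpoints $0$ and $a$. So $\Gamma$ is a shift with $\mu=a/2$, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Oblivious adversary for requests with deadlines}\label{sec:lb}

We first reduce the lower bound to choosing the distribution of one number, the amount of work in a round. A two-point distribution gives $\frac43$. A random sum of uniform variables then matches Theorem \ref{thm:ub}. We use the following averaging argument, which is obtained by conditioning on the random choices of the algorithm.

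\begin{lemma}[Yao's principle \cite{be}]\label{lem:yao}
Let $\inst$ be a random instance with finitely many possible values. If every deterministic online algorithm has expected cost at least $\lambda$ on $\inst$, then so does every randomized online algorithm whose random choices are independent of $\inst$.
\end{lemma}

\subsection{An instance in rounds}\label{sec:rounds}

Let $Z\geq0$ be a random variable with finite mean, and let $G(x)=\pr(Z\geq x)$ for $x\in\mathbb{R}$. Note that $G$ is nonincreasing, that $G(x)=1$ for $x\leq0$, and that $\int_0^\infty G=\E[Z]$. Fix $\eps>0$ and positive integers $n$ and $R$, and put $L=n\eps$.

\begin{definition}\label{def:rounds}
The random instance $\inst_{Z}$ has items $0,1,\ldots,n-1$, each of cost $\eps$. Let $Z_1,\ldots,Z_R$ be independent copies of $Z$, and let $T_1=0$. For $k=1,\ldots,R$, put
\[
\delta_k=(4n)^{-k},\qquad H_k=\min\{n-1,\lceil Z_k/\eps\rceil\},\qquad T_{k+1}=T_k+\left(H_k+\tfrac12\right)\delta_k.
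\]
{\em Round $k$} is the interval $[T_k,T_{k+1})$. At time $T_k$, each item $h$ receives a request with deadline $T_k+h\delta_k$.
\end{definition}

The requests of round $k$ for items $0,\ldots,H_k$ fall due within the round. The later rounds are so short that all its other requests can wait for one final order. An online algorithm, however, does not learn $H_k$ during the round.

\begin{lemma}\label{lem:offline}
We have $T_{R+1}<T_k+(H_k+1)\delta_k$ for every $k$. The instance $\inst_Z$ has a feasible schedule with $R+1$ orders and item cost at most $L+\sum_{k=1}^R(Z_k+2\eps)$.
\end{lemma}

Let $V$ be the minimum of
\begin{equation}\label{eq:V}
\sum_{j=1}^JG(x_{j-1})\,(1+x_j-x_{j-1})
\end{equation}
over all sequences $0=x_0<x_1<\cdots<x_J=L$ of multiples of $\eps$.

\begin{lemma}\label{lem:online}
Every deterministic online algorithm has expected cost at least $R\cdot V$ on $\inst_Z$.
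\end{lemma}

Suppose some algorithm is $(\alpha,\beta)$-competitive. The three lemmas give
\[
RV\leq\alpha(R+1)+\beta\bigl(L+R(\E[Z]+2\eps)\bigr)+C.
\]
The items do not depend on $R$, so neither does $C$. Dividing by $R$ and letting $R\to\infty$, we obtain
\begin{equation}\label{eq:master}
V\leq\alpha+\beta\,(\E[Z]+2\eps).
\end{equation}

\subsection{A simple distribution}

Let $Z$ be $0$ or $1$ with equal probability. Let $1/\eps$ be an integer, and let $L=1+\eps$. If $J=1$, then \eqref{eq:V} equals $1+L\geq2$. If $J\geq2$, then it is at least $1+x_1+\frac12(1+L-x_1)\geq2$. So $V\geq2$, while $\E[Z]=\frac12$. As $\eps\to0$, \eqref{eq:master} shows that no randomized algorithm has ratio below $\frac43$.

\subsection{The best distribution}\label{sec:best}

For a tight bound, every shift of the grid $a,2a,3a,\ldots$ should be a best response to $Z$. This leads to the following definition.

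\begin{definition}\label{def:Za}
For $a>0$, let $N$ be a nonnegative integer with $\pr(N\geq j)=\left(\frac a{1+a}\right)^j$ for $j=0,1,2,\ldots$ Let $Z^a$ be the sum of $N$ variables that are uniform on $[0,a]$, independent of each other and of $N$.
\end{definition}

Since $\E[N]=a$, we have $\E[Z^a]=a^2/2$. With probability $\frac1{1+a}$, $Z^a$ is $0$. Otherwise it is one uniform variable plus an independent copy of $Z^a$. So for $Z=Z^a$,
\begin{equation}\label{eq:renewal}
(1+a)\,G(x)=\int_{x-a}^xG(v)\,\mathrm{d}v\qquad\text{for all }x>0.
\end{equation}

For a general $Z$, define $\Psi(x)=\int_{x-a}^\infty G$. This tends to $0$ as $x\to\infty$. Integrals below are oriented. Because $G$ is nonincreasing,
\begin{equation}\label{eq:tangent}
\int_x^{v}G\leq(v-x)\,G(x)\qquad\text{for all real }x,v.
\end{equation}

\begin{lemma}\label{lem:telescope}
If $(1+a)G(x)\geq\int_{x-a}^xG$, then $G(x)(1+x'-x)\geq\Psi(x)-\Psi(x')$ for every $x'$.
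\end{lemma}
\begin{proof}
By the assumption and \eqref{eq:tangent},
\[
\Psi(x)-\Psi(x')=\int_{x-a}^xG+\int_x^{x'-a}G\leq(1+a)G(x)+(x'-a-x)G(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lb}
If a randomized online algorithm for JRP-D is $(\alpha,\beta)$-competitive, then $\alpha,\beta>1$ and $(\alpha-1)(\beta-1)\geq\frac12$. In particular, no randomized online algorithm has ratio below $1+\frac1{\sqrt2}$.
\end{theorem}
\begin{proof}
Fix $a>0$ and take $Z=Z^a$. The first term of \eqref{eq:V} is $1+x_1$. By \eqref{eq:renewal} and Lemma \ref{lem:telescope}, the other terms sum to at least $\Psi(x_1)-\Psi(L)$. By \eqref{eq:tangent} with $x=0$,
\[
\Psi(x_1)=\E[Z]-\int_0^{x_1-a}G\geq\frac{a^2}{2}+a-x_1.
\]
Hence $V\geq1+a+\frac{a^2}2-\Psi(L)$. Substitute this into \eqref{eq:master}, let $n\to\infty$, and then let $\eps\to0$. The result is
\[
(\alpha-1)+(\beta-1)\frac{a^2}{2}\geq a\qquad\text{for every }a>0.
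\]
Letting $a\to\infty$ shows that $\beta>1$. Taking $a=\frac1{\beta-1}$ then gives $\alpha-1\geq\frac1{2(\beta-1)}$.
\end{proof}

Theorems \ref{thm:ub} and \ref{thm:lb} together determine all achievable pairs $(\alpha,\beta)$, and show that the optimal randomized ratio of JRP-D is $1+\frac1{\sqrt2}$.

\section{Requests with waiting costs}\label{sec:wait}

\subsection{Motivation}

In JRP as defined in \cite{bbc}, each request has a nondecreasing waiting cost function, which is revealed at its release. The function may take the value $\infty$, so deadlines are a special case. One may ask whether the ratio $1+\frac1{\sqrt2}$ extends to this model. The lower bound of $\frac e{e-1}$ inherited from TCP acknowledgment \cite{seiden}, which is the best randomized one we know of, does not exclude this.

We show that it does not extend. In Definition \ref{def:rounds}, each round opens with a forced order. We replace that order by a rent-or-buy decision, so that the algorithm must guess both when to start and how much to order.

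\subsection{Adversary with a delayed first order}

Let $\eps=1/m$ for a positive integer $m$, and let $n>m$. The instance $\inst'_Z$ is obtained from $\inst_Z$ by deleting items $0,\ldots,m-1$ and adding one item $*$ of cost $0$. At each time $T_k$, item $*$ receives a request whose waiting cost at time $t$ is $\eps(t-T_k)/\delta_k$.

Let $V'$ be the infimum of
\begin{equation}\label{eq:Vprime}
\int_0^uG+G(u)\,x_1+\sum_{j=2}^JG(x_{j-1})\,(1+x_j-x_{j-1})
\end{equation}
over all $u\in[0,1]$ and all sequences $1\leq x_1<\cdots<x_J=L$.

\begin{lemma}\label{lem:waitrounds}
We have $\E[\opt(\inst'_Z)]\leq R(\E[Z]+2\eps)+1+L$. Every deterministic online algorithm has expected cost at least $R\cdot V'$ on $\inst'_Z$.
\end{lemma}

\begin{lemma}\label{lem:waitdist}
There is a random variable $Z\geq0$ with $\E[Z]=1$ such that $G(x)=\frac1{1+x}$ for $x\in[0,1]$, and $2G(x)\geq\int_{x-1}^xG$ for all $x$.
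\end{lemma}

\begin{theorem}\label{thm:wait}
No randomized online algorithm for JRP with waiting costs has ratio below $2$.
\end{theorem}
\begin{proof}
Take $Z$ from Lemma \ref{lem:waitdist}, and define $\Psi$ with $a=1$. By Lemma \ref{lem:telescope}, the sum over $j$ in \eqref{eq:Vprime} is at least $\Psi(x_1)-\Psi(L)$. By \eqref{eq:tangent},
\[
\Psi(x_1)=\int_u^\infty G-\int_u^{x_1-1}G\geq\int_u^\infty G-(x_1-1-u)\,G(u).
\]
So \eqref{eq:Vprime} is at least $\E[Z]+(1+u)G(u)-\Psi(L)=2-\Psi(L)$. For a $\mathbf{c}$-competitive algorithm, Lemmas \ref{lem:yao} and \ref{lem:waitrounds} with $R\to\infty$ give $2-\Psi(L)\leq\mathbf{c}\,(1+2\eps)$. Now let $n\to\infty$, and then $m\to\infty$.
\end{proof}

\appendix

\section{Oblivious adversary for requests with deadlines}

\begin{proof}[Proof of Lemma \ref{lem:offline}]
Round $j$ has length less than $n\delta_j$. Hence
\[
T_{R+1}-T_{k+1}\leq n\sum_{j>k}\delta_j\leq\frac{n}{4n-1}\,\delta_k<\frac{\delta_k}{2},
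\]
which gives the first claim.

Order items $0,\ldots,H_k$ at time $T_k$ for each $k$, and order all items at time $T_{R+1}$. A request of round $k$ for an item $h\leq H_k$ is served at its release. A request for an item $h>H_k$ has its deadline after $T_{R+1}$, by the first claim, so the final order serves it in time. The item cost of the order at $T_k$ is $(H_k+1)\eps\leq Z_k+2\eps$, and that of the final order is $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:online}]
Fix a deterministic algorithm and a round $k$, and condition on $H_1,\ldots,H_{k-1}$. It is enough to show that the orders placed during round $k$ cost at least $V$ in expectation.

For $t\geq T_k$, call $\eps(t-T_k)/\delta_k$ the {\em local time}. The request of round $k$ for item $h$ has its deadline at local time $h\eps$, and the round ends at local time $\Lambda=(H_k+\frac12)\eps$. If $0\leq v\leq(n-1)\eps$ and $Z_k\geq v$, then $H_k\eps\geq v$. Therefore
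\begin{equation}\label{eq:survive}
\pr(\Lambda>v)\geq G(v)\qquad\text{for }0\leq v\leq(n-1)\eps.
\end{equation}

Run the algorithm on the instance that consists of the requests of rounds $1,\ldots,k$ only, and call its orders at or after $T_k$ the {\em plan}. The plan does not depend on $H_k$. The actual execution follows the plan until local time $\Lambda$, since no request is released in between.

Put $h_0=0$. While $h_{j-1}<n$, let $O_j$ be the first order of the plan that contains item $h_{j-1}$. It exists, and its local time is at most $h_{j-1}\eps$, because the algorithm meets its deadlines. Let $h_j$ be the smallest item that is in no order of the plan up to and including $O_j$, or $h_j=n$ if there is none. By induction, $O_j$ comes strictly after $O_{j-1}$, and $h_j>h_{j-1}$. The process ends with $h_J=n$. Put $x_j=h_j\eps$.

Assign to index $j$ the joint cost of $O_j$, and the cost of the first appearance in the plan of each item $h$ with $h_{j-1}\leq h<h_j$. These costs total $1+x_j-x_{j-1}$, and no cost is assigned twice. In the plan they are all paid by local time $x_{j-1}$. By \eqref{eq:survive}, they are paid during round $k$ with probability at least $G(x_{j-1})$. So the expected cost of the round is at least \eqref{eq:V}, which is at least $V$.
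\end{proof}

\section{Requests with waiting costs}

\begin{proof}[Proof of Lemma \ref{lem:waitrounds}]
The offline schedule orders all items at time $T_{R+1}$, at cost at most $1+L$. Consider round $k$.
\begin{itemize}
\item If $H_k\geq m$, the schedule orders $*$ and items $m,\ldots,H_k$ at time $T_k$. This costs $1+(H_k-m+1)\eps=(H_k+1)\eps$.
\item If $H_k<m$, it places no order in the round. By the first claim of Lemma \ref{lem:offline}, the waiting cost of the round's request for $*$ is at most $(H_k+1)\eps$.
\end{itemize}
In both cases, the remaining requests of the round have deadlines after $T_{R+1}$. Since $(H_k+1)\eps\leq Z_k+2\eps$, the bound on $\opt$ follows.

For the online bound, condition on $H_1,\ldots,H_{k-1}$, and define the local time, $\Lambda$ and the plan as in the proof of Lemma \ref{lem:online}. We count the orders placed during round $k$ and the waiting cost of the round's request for $*$. These costs are disjoint for different rounds. We may assume that the algorithm meets all deadlines, since a missed deadline costs $\infty$.

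Let $O_1$ be the first order of the plan, and let $u$ be its local time. Item $m$ is due at local time $1$, so $u\in[0,1]$. The request for $*$ pays at least $\min\{u,\Lambda\}$. By \eqref{eq:survive}, this has expectation at least $\int_0^uG$.

Let $h_1\geq m$ be the smallest numbered item that is not in $O_1$, or $h_1=n$ if there is none, and put $x_1=h_1\eps\geq1$. The joint cost of $O_1$ and the costs of items $m,\ldots,h_1-1$ total $x_1$. They are paid during the round with probability at least $G(u)$.

For $j\geq2$, define $O_j$, $h_j$ and $x_j$ as in the proof of Lemma \ref{lem:online}, using the numbered items $m,\ldots,n-1$. As before, index $j$ contributes at least $G(x_{j-1})(1+x_j-x_{j-1})$ in expectation. The total is at least \eqref{eq:Vprime}, which is at least $V'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:waitdist}]
For $x\in[0,1]$, let
\[
F(x)=\frac2{1+x}-1+x-\ln(1+x).
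\]
Then $F(0)=1$, $F(1)=1-\ln2>0$, and $F'(x)=\frac{(x+2)(x-1)}{(1+x)^2}\leq0$. So there is a random variable $Y\in[0,1]$ with $\pr(Y\geq x)=F(x)$ for $x\in[0,1]$. Its mean is
\[
\int_0^1F=2\ln2-\frac12-(2\ln2-1)=\frac12.
\]

Let $Z=Y+Z^1$, where $Z^1$ is the variable of Definition \ref{def:Za} with $a=1$, independent of $Y$. Then $\E[Z]=1$. With probability $\frac12$ we have $N=0$ and $Z=Y$. Otherwise $Z$ is a uniform variable on $[0,1]$ plus an independent copy of $Z$. Hence, for all $x$,
\[
2G(x)=\pr(Y\geq x)+\int_{x-1}^xG,
\]
which gives the required inequality. For $x\in[0,1]$, this equation reads
\[
2G(x)=\frac2{1+x}-\ln(1+x)+\int_0^xG.
\]
The function $\frac1{1+x}$ satisfies the same equation. So the difference $\Delta(x)=G(x)-\frac1{1+x}$ is bounded and satisfies $2\Delta(x)=\int_0^x\Delta$ on $[0,1]$. This implies $2\sup|\Delta|\leq\sup|\Delta|$, and therefore $\Delta=0$ on $[0,1]$.
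\end{proof}

\end{document}
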